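\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Neumann eigenvalues of thin convex domains]
{A short proof of the quadratic comparison of Neumann eigenvalues
on thin convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a bounded convex domain $\Omega\subset\mathbb R^n$ lies within
distance $\varepsilon$ of one of its diameters. Let $\mu_k$ be its Neumann
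eigenvalues, and let $\lambda_k$ be those of the diameter weighted by the
volumes of the cross-sections. Hu proved that
$0\le\mu_k^{-1}-\lambda_k^{-1}\le16^n\varepsilon^2$ for all $k\ge1$.
We give a short proof, which also replaces $16^n$ by $4$. It consists of one
application of the divergence theorem and one weak limit, and it requires
no estimate on individual cross-sections.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a long and narrow convex domain $\Om\subset\R^n$, a function of small
energy varies little across the domain. One therefore expects the first
Neumann eigenvalues $\mu_k(\Om)$ to be nearly unchanged if only functions
of the coordinate $x$ along a diameter are allowed in the Rayleigh
quotient. The restricted problem is the Neumann problem on an interval $N$
with measure $h(x)\dd x$, where $h(x)$ is the volume of the cross-section
at $x$. Restriction can only raise eigenvalues, and the problem is to bound
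the increase in terms of the thickness of $\Om$.

This reduction was used by Jerison~\cite{Jerison} in the plane, and by
Choi, Jerison, and Kim~\cite{CJK} in higher dimensions, to locate the first
nodal set. Their work gives an error of first order in the thickness for
$k=1$. Wang and Xu~\cite{WX} used the same model to improve the lower bound
$\mu_1(\Om)\ge\pi^2/(\diam\Om)^2$ for planar domains by a term quadratic in
the width. For quantitative forms of that bound in all dimensions, see
Amato, Bucur, and Fragal\`a~\cite{ABF}.

Hu obtained two comparisons with $N$ in \cite{Hu25}. They are stated in
terms of the projective width $W(\Om)$, the least diameter of an orthogonal
projection of $\Om$ onto a hyperplane.

\begin{theorem}[Hu, {\cite[Theorems~1.10 and~1.11]{Hu25}}]
If $\Om\subset\R^n$ is a convex domain of diameter one and $k\ge1$, then
\[
 0\le\mu_k(N)-\mu_k(\Om)\le2W(\Om)\,\mu_k(N)\bigl(1+\mu_k(N)\bigr).
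\]
When $n=2$ and $k=1$, the difference is at most $CW(\Om)^2$ with $C$
universal.
\end{theorem}

The quadratic order was then established for all $n$ and $k$.

\begin{theorem}[Hu, {\cite[Theorem~2.1]{Hu26}}]\label{thm:Hu}
Let $n\ge2$, and let $\Om\subset\R^n$ be a convex domain of diameter one
that lies within distance $\eps$ of the diameter defining $N$. For $k\ge1$,
\[
 \frac{\mu_k(N)}{1+16^n\eps^2\mu_k(N)}\le\mu_k(\Om)\le\mu_k(N),
\]
and
\[
 0\le\mu_k(N)-\mu_k(\Om)\le16^n\eps^2\mu_k(N)^2
 \le256^n\pi^4(k+1)^4\eps^2.
\]
\end{theorem}

To our knowledge, the only earlier proof of Theorem~\ref{thm:Hu} is the one
in \cite{Hu26}. It follows the cross-sections as $x$ varies. Its ingredients
are Poincar\'e and weighted trace inequalities on each section, a bound for
the velocity of the boundary of the section, a formula for the derivative of
a sectional average, and an endpoint analysis of the weighted equation
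together with Hardy's inequality. These combine into a residual estimate,
from which a comparison of inverse operators is derived.

We prove Theorem~\ref{thm:Hu}, with $4$ in place of $16^n$, without any of
these ingredients. Let $y$ denote the transverse variables. We keep the
domain and multiply the conductivity in the $y$ directions by a large number
$t$. On a smooth convex domain, the divergence theorem shows that the
transverse flux $t\nabla_yu$ of a solution with source $g$ has $L^2$ norm at
most $2\eps\|g\|$, \emph{whatever the value of $t$}. As $t\to\infty$, the
solution tends to that of the one-dimensional problem, and the bound on the
flux survives. The square of this bound is the constant $4\eps^2$ in the
comparison. Apart from basic Sobolev space theory and the min--max
principle, we use only the smoothness of solutions of the Neumann problem on
a smooth domain.

The tools have a long history. The identity behind the flux bound is a
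Reilly formula \cite{Reilly} for tangential vector fields
\cite[Section~3.1]{Grisvard} with a multiplier; for such weighted versions
see \cite{QX} and \cite[Section~4]{ACP}. Gaining positivity from the Hessian
of a bounded auxiliary function is the idea of the twisted
$\bar\partial$-estimates of Donnelly--Fefferman~\cite{DF} and
Ohsawa--Takegoshi~\cite{OT}. The limit $t\to\infty$ is the usual squeezing
limit for thin domains \cite{PR}. Bounding an energy error by a flux goes
back to Prager and Synge~\cite{PS}, and lower bounds of the shape
$\lambda/(1+C\lambda)$ are known for Galerkin methods \cite{Liu}. From
\cite{Hu26} we keep the last steps: energy orthogonality, min--max for the
inverse operators, and a test-function bound for $\mu_k(N)$. Our
contribution is to replace the analysis of moving sections by the flux
bound, uniform in $t$.

Section~\ref{sec:statement} states the result. The flux bound is proved in
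Section~\ref{sec:flux}, the limit is taken in Section~\ref{sec:resolvent},
and Section~\ref{sec:comparison} deduces the eigenvalue bounds.
Section~\ref{sec:sharp}, which is independent of the proof, checks that the
order $\eps^2$ is attained in every dimension.

\section{Notation and statement}\label{sec:statement}

Fix $n\ge2$ and write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$.
Throughout, $\Om$ is an open convex set of diameter one such that
$(0,0),(1,0)\in\overline\Om$ and
\begin{equation}\label{eq:tube}
 \Om\subset(0,1)\times B_\eps,\qquad B_\eps=\{y\in\R^{n-1}:|y|<\eps\}.
\end{equation}
For $0<x<1$ let $\Om_x=\{y:(x,y)\in\Om\}$ and $h(x)=|\Om_x|>0$. Functions
are real valued, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(\Om)$ unless another domain is specified.

Let $A_\Om$ be the Neumann Laplacian, with form $\int_\Om|\nabla u|^2$ on
$H^1(\Om)$. Let $A_N$ be the operator in $L^2(h\dd x)$ with form
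$\int_0^1h|\phi'|^2\dd x$ on
\[
 \mathcal V_h=\Bigl\{\phi\in W^{1,2}_{\mathrm{loc}}(0,1):
 \int_0^1h\bigl(|\phi|^2+|\phi'|^2\bigr)\dd x<\infty\Bigr\}.
\]
By Fubini's theorem, the lift $(J\phi)(x,y)=\phi(x)$ is an isometry from
$L^2(h\dd x)$ into $L^2(\Om)$ and carries the second form to the first.
Moreover,
\begin{equation}\label{eq:V}
 J\mathcal V_h=V:=\{z\in H^1(\Om):\nabla_yz=0\}.
\end{equation}
Indeed, on any box in $\Om$ with sides parallel to the axes, an element of
$V$ is an $H^1$ function of $x$ alone. These functions patch together
because the sections are connected.

Since $H^1(\Om)$ embeds compactly in $L^2(\Om)$, both operators have
discrete spectrum, and their kernels are the constants. We list the
eigenvalues of $A_\Om$ and $A_N$, with multiplicity, as
\[
 0=\mu_0<\mu_1\le\mu_2\le\cdots,\qquad
 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots.
\]
Thus $\mu_k=\mu_k(\Om)$ and $\lambda_k=\mu_k(N)$.

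\begin{theorem}\label{thm:main}
For all $k\ge1$,
\begin{equation}\label{eq:main}
 \boxed{\quad\frac{\lambda_k}{1+4\eps^2\lambda_k}\le\mu_k\le\lambda_k\quad}
\end{equation}
and
\begin{equation}\label{eq:upper}
 \lambda_k\le e\,n^2\pi^2(k+1)^2.
\end{equation}
Hence
\begin{equation}\label{eq:gap}
 0\le\lambda_k-\mu_k\le4\eps^2\lambda_k^2\le4e^2n^4\pi^4(k+1)^4\eps^2.
\end{equation}
\end{theorem}

As $4\le16^n$ and $en^2\le4^n$ for $n\ge2$, this implies every inequality in
Theorem~\ref{thm:Hu}. The choice $\eps=W(\Om)$ always satisfies
\eqref{eq:tube}; see the remark after \cite[Theorem~2.1]{Hu26}.

\section{A flux estimate on smooth convex domains}\label{sec:flux}

The point of the following lemma is that its constant does not involve $t$.

\begin{lemma}\label{lem:flux}
Let $K\subset\R\times B_\eps$ be a bounded convex domain with smooth
boundary and outward unit normal $\nu$. For $t>0$ and
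$u\in C^\infty(\overline K)$, put
\[
 Y=t\nabla_yu,\qquad X=(\partial_xu,Y).
\]
If $X\cdot\nu=0$ on $\partial K$, then
\[
 \|Y\|_{L^2(K)}\le2\eps\,\|\Div X\|_{L^2(K)}.
\]
\end{lemma}

\begin{proof}
Write $f=\Div X$, $\partial_X=X\cdot\nabla$, and $\eta=\eps^2-|y|^2\ge0$.
We apply the divergence theorem to
\[
 Z=\eta\,\partial_XX+2(y\cdot Y)X-\eta fX.
\]
On $\partial K$ the field $X$ is tangent, so we may differentiate
$X\cdot\nu=0$ along $X$. This gives
\[
 Z\cdot\nu=\eta\,\nu\cdot\partial_XX=-\eta\,X\cdot\partial_X\nu\le0,
\]
because the second fundamental form of a convex domain is nonnegative.

In the interior, let $Q=\sum_{p,q}\partial_pX_q\,\partial_qX_p$. Since
$X_p=c_p\partial_pu$ with constants $c_p\in\{1,t\}$, we have
$Q=\sum_{p,q}c_pc_q(\partial_p\partial_qu)^2\ge0$. The product rule and
$\nabla\eta=(0,-2y)$ give
\begin{align*}
 \Div(\eta\,\partial_XX)&=\eta Q+\eta\,\partial_Xf-2y\cdot\partial_XY,\\
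 \Div\bigl(2(y\cdot Y)X\bigr)&=2|Y|^2+2y\cdot\partial_XY+2f\,y\cdot Y,\\
 \Div(-\eta fX)&=-\eta f^2-\eta\,\partial_Xf+2f\,y\cdot Y.
\end{align*}
Adding these and completing a square, we find
\[
 \Div Z=\eta Q+|Y|^2+|Y+2fy|^2-(\eps^2+3|y|^2)f^2\ge|Y|^2-4\eps^2f^2.
\]
Therefore
$\int_K(|Y|^2-4\eps^2f^2)\le\int_{\partial K}Z\cdot\nu\le0$.
\end{proof}

\section{Quadratic comparison of resolvents}\label{sec:resolvent}

Fix $\delta>0$ and equip $H^1(\Om)$ with the inner product
\[
 \fa(u,z)=\int_\Om(\nabla u\cdot\nabla z+\delta uz).
\]
On $L^2(\Om)$ consider the compact nonnegative self-adjoint operators
\[
 T=(A_\Om+\delta)^{-1},\qquad S=J(A_N+\delta)^{-1}J^*.
\]
By \eqref{eq:V}, the functions $Tg\in H^1(\Om)$ and $Sg\in V$ are
characterized by
\begin{equation}\label{eq:TS}
 \fa(Tg,z)=\langle g,z\rangle\quad(z\in H^1(\Om)),\qquad
 \fa(Sg,z)=\langle g,z\rangle\quad(z\in V).
\end{equation}

We need two standard facts. First, $\Om$ contains smooth convex domains
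$K_j$ such that each compact subset of $\Om$ lies in $K_j$ for all large
$j$. (Given a compact subset, enclose it in the interior of a polytope
$\{\max_i\ell_i\le0\}\subset\Om$, with $\ell_i$ affine, and take
$\{\sum_ie^{s\ell_i}<1\}$ with $s$ large.) Second, if $K$ is a bounded
domain with smooth boundary and $g\in C^\infty(\overline K)$, then the weak
solution of $-\Delta u+u=g$ with Neumann boundary condition belongs to
$C^\infty(\overline K)$; see \cite[Theorems~9.25 and~9.26]{Brezis}.

\begin{theorem}\label{thm:resolvent}
For every $\delta>0$,
\begin{equation}\label{eq:resolvent}
 \boxed{\quad0\le T-S\le4\eps^2I\quad\text{on }L^2(\Om).\quad}
\end{equation}
\end{theorem}

\begin{proof}
By density it suffices to test \eqref{eq:resolvent} on
$g\in C_c^\infty(\Om)$. Take $j$ so large that $K_j$ contains the support of
$g$. Let $u_j\in H^1(K_j)$ be the solution of
\begin{equation}\label{eq:uj}
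 \int_{K_j}\bigl(\delta u_jz+\partial_xu_j\,\partial_xz
   +Y_j\cdot\nabla_yz\bigr)=\int_{K_j}gz
 \quad(z\in H^1(K_j)),\qquad Y_j=j\nabla_yu_j.
\end{equation}
Rescaling $x$ and $y$ turns this into a Neumann problem for $-\Delta+1$ on a
smooth domain. Hence $u_j\in C^\infty(\overline{K_j})$, and the field
$X_j=(\partial_xu_j,Y_j)$ is tangent to $\partial K_j$ and has divergence
$\delta u_j-g$.

In this paragraph, norms and inner products are taken on $K_j$. The choice
$z=u_j$ gives
\[
 \delta\|u_j\|^2+\|\partial_xu_j\|^2\le\langle g,u_j\rangle.
\]
So $\|u_j\|$ and $\|\partial_xu_j\|$ are bounded independently of $j$, and
\[
 \|\Div X_j\|^2=\|g\|^2-2\delta\langle g,u_j\rangle+\delta^2\|u_j\|^2
 \le\|g\|^2.
\]
Lemma~\ref{lem:flux} with $t=j$ now yields $\|Y_j\|\le2\eps\|g\|$.

Extend $u_j$, $\partial_xu_j$, and $Y_j$ by zero to $\Om$. Along a
subsequence they converge weakly in $L^2(\Om)$, say to $v$, $v_1$, and $Y$,
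and $\|Y\|\le2\eps\|g\|$. Every test function on $\Om$ is supported in $K_j$
for large $j$. Thus, in the sense of distributions, $\partial_xv=v_1$ and
$\nabla_yv=\lim Y_j/j=0$, so $v\in V$. Passing to the limit in
\eqref{eq:uj}, we obtain
\begin{equation}\label{eq:limit}
 \fa(v,z)+\langle Y,\nabla_yz\rangle=\langle g,z\rangle
 \qquad(z\in H^1(\Om)).
\end{equation}

For $z\in V$ the term containing $Y$ vanishes, so $v=Sg$ by \eqref{eq:TS}.
Consequently $w=Tg-Sg$ satisfies $\fa(w,z)=\langle Y,\nabla_yz\rangle$ for
all $z\in H^1(\Om)$. Taking $z=Sg$ gives $\fa(w,Sg)=0$. Taking $z=w$ and
using $\|\nabla_yw\|^2\le\fa(w,w)$ gives $\fa(w,w)\le\|Y\|^2$. Hence
\[
 \langle(T-S)g,g\rangle=\fa(w,Tg)=\fa(w,w)
\]
lies between $0$ and $4\eps^2\|g\|^2$.
\end{proof}

\begin{remark}
Restricting \eqref{eq:resolvent} to functions of mean zero and letting
$\delta\downarrow0$ gives $0\le A_\Om^{-1}-JA_N^{-1}J^*\le4\eps^2I$ on that
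subspace. This is \cite[Theorem~7.1]{Hu26} with $4$ instead of $16^n$.
\end{remark}

\section{Eigenvalue comparison and dependence on the index}
\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nonzero eigenvalues of $T$ are $(\mu_k+\delta)^{-1}$, $k\ge0$. Since $J$
is an isometry, those of $S$ are $(\lambda_k+\delta)^{-1}$, $k\ge0$. By
\eqref{eq:resolvent} and the min--max principle,
\[
 0\le\frac1{\mu_k+\delta}-\frac1{\lambda_k+\delta}\le4\eps^2.
\]
For $k\ge1$, letting $\delta\downarrow0$ proves \eqref{eq:main}. It also
gives $\lambda_k-\mu_k\le4\eps^2\lambda_k\mu_k\le4\eps^2\lambda_k^2$, so
\eqref{eq:gap} will follow from \eqref{eq:upper}.

To prove \eqref{eq:upper}, put $M=\sup h$ and $\theta=1-1/n$. Since
$\theta^{n-1}>1/e$, there is $s\in(0,1)$ with $\theta^{n-1}h(s)\ge M/e$. For
each $x\in(0,1)$, convexity shows that the section at $\theta s+x/n$
contains a translate of $\theta\,\Om_s$. Thus $M/e\le h\le M$ on the
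interval $(\theta s,\theta s+1/n)$. Extend the first $k+1$ Dirichlet
eigenfunctions of this interval by zero. They span a $(k+1)$-dimensional
subspace of $\mathcal V_h$ on which
\[
 \frac{\int h|\phi'|^2}{\int h|\phi|^2}
 \le e\,\frac{\int|\phi'|^2}{\int|\phi|^2}\le e\,n^2\pi^2(k+1)^2.
\]
Now \eqref{eq:upper} follows from the min--max principle.
\end{proof}

\begin{remark}
The proof of \eqref{eq:main} uses neither the diameter nor the fact that $x$
is a single variable. With $\nabla_x$ in place of $\partial_x$, it gives
\eqref{eq:resolvent} and \eqref{eq:main} for any bounded convex domain
$\Om\subset\R^d\times\{y\in\R^{n-d}:|y|<\eps\}$, $1\le d<n$. Here $N$ is the
projection of $\Om$ to $\R^d$, weighted by the volumes of the fibers.
\end{remark}

\section{Sharpness of the exponent}\label{sec:sharp}

Hu showed that the order $\eps^2$ is optimal by computing the asymptotics of
$\lambda_k-\mu_k$ for planar rectangles with Bessel functions
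\cite[Proposition~9.1]{Hu26}. If only the order is wanted, the same kind of
example can be treated variationally, in any dimension.

\begin{proposition}
Let $k\ge1$ and $0<\eps\le1/(k+2)$. Put $a=\sqrt{1-\eps^2}$ and
$b=\eps/\sqrt{n-1}$. The box $(0,a)\times(0,b)^{n-1}$ has diameter one.
With its main diagonal as the $x$-axis, it satisfies \eqref{eq:tube} and
\[
 \lambda_k-\mu_k\ge\tfrac38\pi^2\eps^2.
\]
\end{proposition}

\begin{proof}
Let $\xi\in(0,a)$ be the coordinate along the long edge. A point of the box
is at distance less than $b\sqrt{n-1}=\eps$ from the point of the diagonal
with the same $\xi$, which gives \eqref{eq:tube}. Since $(k+1)b<a$, we have
$\mu_i=i^2\pi^2/a^2$ for $i\le k+1$, with normalized eigenfunctions $u_i$
proportional to $\cos(i\pi\xi/a)$. The angle between the long edge and the
diagonal has sine $\eps$, so $\|\nabla_yu_k\|^2=\eps^2\mu_k$.

Among the lifts of linear combinations of the first $k+1$ eigenfunctions of
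$A_N$, choose $v$ with $\|v\|=1$ orthogonal to $u_0,\dots,u_{k-1}$. Write
$v=cu_k+r$ with $r$ orthogonal to $u_0,\dots,u_k$. Then
$\|\nabla r\|^2\ge\mu_{k+1}\|r\|^2\ge(1-c^2)\eps^2\mu_k$. Since
$\nabla_yv=0$, we also have
$\|\nabla r\|^2\ge\|\nabla_yr\|^2=c^2\eps^2\mu_k$. Adding these gives
$\|\nabla r\|^2\ge\eps^2\mu_k/2$. Finally, $\|\nabla v\|^2\le\lambda_k$, so
\begin{align*}
 \lambda_k-\mu_k\ge\|\nabla r\|^2-\mu_k\|r\|^2
 &\ge\Bigl(1-\frac{\mu_k}{\mu_{k+1}}\Bigr)\|\nabla r\|^2\\
 &\ge\frac{(2k+1)k^2}{2(k+1)^2}\,\pi^2\eps^2\ge\frac38\pi^2\eps^2.\qedhere
\end{align*}
\end{proof}

\end{document}
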